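\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Key}{Key}
\DeclareMathOperator{\Store}{Store}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{On the Bases in Which a Set of Integers Is Recognized\\ by Constant-Depth Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article investigates how the circuit complexity of a set of integers depends on the base in which its elements are written. By Cobham's theorem, a set that is regular in two multiplicatively independent bases is regular in all bases. It has been asked whether the class $\AC$ of constant-depth, polynomial-size circuits behaves in a similar way: is a set that belongs to $\AC$ in bases $2$ and $3$ in $\AC$ in every base?

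We give a negative answer for non-uniform $\AC$, and determine all the possible patterns of dependence on the base. For every collection of bases closed under multiplicative dependence, we construct a set that is in $\AC$ in these bases, and that has no constant-depth circuits of quasi-polynomial size in any other. The proof first shows that a change of base can be checked with the help of a certificate that is shorter than the number being converted. It then builds numbers that contain their own certificates, in a form that can be read only in the prescribed bases.
\end{abstract}

\section{Introduction}

Every choice of an integer base turns a set of natural numbers into a language. For a sufficiently strong model of computation this choice is immaterial, since one can pass from one base to another with threshold circuits of constant depth~\cite{HAB02}. For weaker models, a set may be easy in one base and hard in another, and one would like to know which combinations occur.

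For finite automata, the answer is given by {\em Cobham's theorem\/}~\cite{Cob69}. Two bases that have a common power recognize the same sets. On the other hand, a set recognized in two bases without a common power is ultimately periodic, and is then recognized in every base.

This article considers the class $\AC$ of languages accepted by Boolean circuits of constant depth and polynomial size. The base matters here as well. The even numbers are trivial to recognize in binary, but recognizing them in ternary amounts to computing a parity, which $\AC$ cannot do~\cite{FSS84,Ajt83}. A lower bound proved in one base therefore does not automatically hold in another. This leads one to ask whether a set that is in $\AC$ both in binary and in ternary must be in $\AC$ in every base. To the best of our knowledge, the question originates in the work of Allender, Saks and Shparlinski on the complexity of primality~\cite{ASS01} (see also the problem list~\cite{All23}), and has remained open. It can be asked for uniform or for non-uniform circuits. We settle it in the non-uniform case, and make no claim about the uniform one.

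We show that the answer is negative, and that membership in $\AC$ in some bases never implies membership in another base, unless the latter has a common power with one of them. For instance, there is a set that is in $\AC$ in all bases except the powers of $5$. We thus obtain a complete description of the collections of bases in which a set of integers can be in $\AC$.

The main obstacle is that a circuit reading a number in one base has to check conditions that concern its digits in another. Building on upper bounds for matrix rigidity~\cite{AW17,DL20,Alm21,Kiv21} and on fast multipoint evaluation~\cite{KU11,BGKM22}, we prove that the conversion of an $n$-digit number can be checked in constant depth and size $2^{n^{o(1)}}$, given a certificate of length $o(n)$. Since the certificates are short, a number has room to store them among its own digits. We then mask them with a key that is visible in the prescribed bases. In an independent base, the digits of the resulting numbers are almost independent when taken $n^{\Omega(1)}$ at a time, and Braverman's theorem~\cite{Bra10} provides the lower bound.

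\section{Basic notions}

\subsection{Numbers and bases}

A {\em base\/} is an integer $r\geq 2$. The digit of $x\in\nats$ at {\em position\/} $i\geq0$ in base $r$ is $\lfloor x/r^i\rfloor \bmod r$. Two bases $r,s$ are {\em multiplicatively dependent\/} if $r^p=s^q$ for some positive integers $p,q$, and {\em independent\/} otherwise. A collection of bases is {\em closed\/} if, together with a base, it contains all the bases dependent on it.

We write $\|x\|$ for the distance from $x$ to $\ints$, and $\mathbf{e}(x)=\exp(2\pi i x)$. Logarithms without a subscript are natural. When used for integer variables, an interval denotes the set of integers that it contains.

A real number is {\em $K$-sparse\/} in base $r$ if it is a sum of at most $K$ terms $\pm r^i$ with $i\in\ints$, repetitions being allowed. We denote by $\Theta_r(n,K)\subseteq\reals/\ints$ the set of classes of the sums of at most $K$ terms $\pm r^{-i}$ with $1\leq i\leq n$. This set contains $0$ and has at most $(2n+1)^K$ elements.

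\subsection{Circuits}

Circuits are made of negations and of AND and OR gates of unbounded fan-in. Their size is their number of gates, inputs included. Digits are encoded by bit strings of fixed length.

\begin{defi}
A set $S\subseteq\nats$ is {\em in $\AC$ in base $r$\/} if there are circuits $C_1,C_2,\ldots$ of bounded depth and polynomial size such that $C_n$, given the $n$ base-$r$ digits of an integer $x<r^n$, decides whether $x\in S$. No uniformity condition is imposed.
\end{defi}

A single circuit {\em recognizes\/} a finite non-empty set $A$ in base $r$ if it decides membership in $A$ for the integers having at most as many digits as $\max A$.

A function of $\lambda$ bits has a disjunctive normal form of size $O(2^\lambda)$. Two numbers written in the same base can be added, subtracted and compared in polynomial size and constant depth. These depths are {\em absolute\/}, by which we mean bounded independently of all parameters, including the bases. We will also need to propagate larger carries.

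\begin{lem}\label{lem-carry}
Let $s$ be a base. The base-$s$ digits of $\sum_{j<m}X_js^j$ can be computed from integers $X_0,\ldots,X_{m-1}\in[0,2^B)$ in absolute depth and size $(m2^{B^2})^{O(1)}$.
\end{lem}

\begin{proof}
Each number $Y_q=\sum_{i<B}X_{qB+i}s^i$ is less than $s^{2B}$ and depends on $B^2$ input bits. The sum of the terms $Y_qs^{qB}$ with $q$ even is obtained by concatenating digits, and so is the sum with $q$ odd. It remains to add these two numbers.
\end{proof}

\subsection{Limited independence}

Braverman proved that circuits of constant depth cannot distinguish uniform bits from $t$-wise independent ones when $t$ is polylogarithmic in their size. Alon, Goldreich and Mansour proved that a distribution on $m$ bits whose parities of at most $t$ bits have bias at most $\varepsilon$ is within statistical distance $\varepsilon m^t$ of a $t$-wise independent one. We use the two results together.

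\begin{thm}[\cite{Bra10,AGM03}]\label{thm-braverman}
For every $d$ there is a constant $C_d$ with the following property. Let $X$ be a random element of $\{0,1\}^m$ such that $|\Ex(-1)^{\sum_{i\in I}X_i}|\leq\varepsilon$ whenever $0<|I|\leq t$. If a circuit has depth $d$ and size $Z$, with $(\log_2 10Z)^{C_d}\leq t$, then its probabilities of accepting $X$ and of accepting a uniform string differ by at most $1/10+\varepsilon m^t$.
\end{thm}

\section{Earlier results and objectives}

We first recall the situation for finite automata, which serves as a point of comparison.

\begin{thm}[\cite{Cob69}]
If the encodings of a set $S\subseteq\nats$ form regular languages in two independent bases, then $S$ is ultimately periodic, and its encodings form a regular language in every base.
\end{thm}

For circuits, two observations are immediate. First, dependent bases are powers of a common integer, and conversion between them acts on blocks of bounded length. Hence the bases in which a given set is in $\AC$ form a closed collection. Second, the lower bound for parity~\cite{FSS84,Ajt83} shows that the even numbers are in $\AC$ exactly in the even bases. This example relies on a factor common to all these bases, and says nothing about a pair such as $2$ and $3$. The obvious sets that are easy in both of these bases, such as those with polynomially many elements of each length, are easy in every base.

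Our objective is to prove that the first observation is the only constraint.

\begin{thm}\label{thm-main}
Let $\B$ be a closed collection of bases. There exists a set $S\subseteq\nats$ such that:
\begin{enumerate}[\rm(i)]
\item for every $s\in\B$, the set $S$ is in $\AC$ in base $s$, with circuits of absolute depth;
\item for every base $r\notin\B$, the set $S$ is not decided in base $r$ by any family of circuits of bounded depth and size $\exp((\log n)^{O(1)})$.
\end{enumerate}
\end{thm}

\begin{cor}
A collection of bases is the collection of all bases in which some set of integers is in $\AC$ if and only if it is closed. In particular, some set is in $\AC$ in bases $2$ and $3$, but neither in base $5$ nor in base $6$.
\end{cor}

This statement has the same form as Schmidt's description of the bases to which a real number can be normal~\cite{Sch62}. Section~\ref{sec-reductions} reduces it to the construction of certain finite sets. Sections~\ref{sec-sparse} and~\ref{sec-cert} develop an arithmetic and an algorithmic tool, which are combined in Section~\ref{sec-construction}.

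\section{Problem reductions}\label{sec-reductions}

We proceed in three steps. We first restrict the problem to finite sets and finitely many bases. We then replace the circuit lower bound by a condition on sparse numbers. Finally, we show how this condition can be enforced by a random choice.

\subsection{Reduction to finite sets}

The following statement will be proved in Section~\ref{sec-construction}. Its asymptotic notation refers to $k\to\infty$, the bases being fixed.

\begin{prop}\label{prop-finite}
Let $b\geq1$, and let $s_1,\ldots,s_b$ be bases, each of them independent of a base $r$. For all large $k$, there is a non-empty set of integers $A_k\subseteq[0,2^{k^{O(1)}}]$ such that:
\begin{enumerate}[\rm(i)]
\item in each of the bases $s_1,\ldots,s_b$, the set $A_k$ is recognized in absolute depth and size $2^{k^{o(1)}}$;
\item for every fixed $d$, recognizing $A_k$ in base $r$ in depth $d$ requires size $2^{k^{\Omega(1)}}$.
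\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main} from Proposition~\ref{prop-finite}]
If $\B$ contains all bases, take $S=\emptyset$. Otherwise, let $r_1,r_2,\ldots$ list the bases outside $\B$, each infinitely often. At stage $i$, we apply the proposition to $r_i$ and to the first $i$ elements of $\B$ (all of them if there are fewer, and any base independent of $r_i$ if $\B$ is empty).

Let $N\geq k$ be the least integer that bounds the sizes in (i) and satisfies $r_i(1+\max A_k)\leq 2^N$. Then $\log N=k^{o(1)}$. By (ii), we can take $k$ so large that no circuit of depth $i$ and size $\exp((\log N)^i)$ recognizes $A_k$ in base $r_i$, and that $N$ exceeds its values at the earlier stages. We put $S_i=2^N+A_k\subseteq[2^N,2^{N+1})$ and $S=\bigcup_iS_i$.

Let $s\in\B$. Only $O(n)$ sets $S_i$ meet $[0,s^n)$, and they have $N=O(n)$. With finitely many exceptions, membership in each of them is decided by a subtraction, two comparisons and a circuit of size at most $N$. This proves the first claim.

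Assume that $S$ has circuits of depth $d$ and size $\exp(O((\log n)^d))$ in a base $r\notin\B$. At each stage with $r_i=r$, composing such a circuit with the addition of $2^N$ gives a circuit for $A_k$, of depth $d+O(1)$ and size $\exp(O((\log N)^d))$. For large $i$, this contradicts the choice of $k$.
\end{proof}

\subsection{Reduction to sparse numbers}

In the next two lemmas, all the objects depend on a parameter $k\to\infty$, except for the base $r$ and the positive constants $\eta_0$ and $\eta$.

\begin{lem}\label{lem-lower}
Let $n\leq k^{O(1)}$, let $w_1,\ldots,w_k\in\nats$, and let $A\subseteq\nats$ be a finite set such that:
\begin{enumerate}[\rm(a)]
\item $\sum_h y_hw_h\in A$ for all $y\in[0,k]^k$;
\item $\max A\leq k^{O(1)}r^n$ and $|A|=o(r^n)$;
\item every non-zero $\theta\in\Theta_r(n,\sqrt k)$ satisfies $\|\theta w_h\|\geq\eta_0$ for some $h$.
\end{enumerate}
Then, for every fixed $d$, recognizing $A$ in base $r$ in depth $d$ requires size $2^{k^{\Omega(1)}}$.
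\end{lem}

\begin{proof}
Let $x=\sum_hy_hw_h$, where the $y_h$ are independent binomial variables with parameters $k$ and $1/2$. By (c), there is a constant $c>0$ such that every non-zero $\theta\in\Theta_r(n,\sqrt k)$ satisfies
\[
|\Ex\,\mathbf{e}(\theta x)|=\prod_h|\cos\pi\theta w_h|^k\leq e^{-ck}.
\]
Put $t=\lfloor k^{1/8}\rfloor$, $\delta=2^{-t^2}$ and $H=\delta^{-2}$. We first show that any $t$ of the $n$ lowest digits of $x$ are almost uniformly distributed.

Let $x'$ be a uniform integer in $[0,r^n)$, and let $U$ be a uniform real number in $[0,1)$, independent of $x$ and $x'$. Fix $I\subseteq[1,n]$ with $|I|\leq t$. A number $\theta=\sum_{i\in I}m_ir^{-i}$ with integers $|m_i|<H$ is a sum of at most $2rt^3\leq\sqrt k$ terms $\pm r^j$ with $j\geq-n$, so its class belongs to $\Theta_r(n,\sqrt k)$. It follows that
\begin{equation}\label{eq-fourier}
|\Ex\,\mathbf{e}(\theta(x+U))-\Ex\,\mathbf{e}(\theta(x'+U))|\leq e^{-ck}.
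\end{equation}
Indeed, the two expectations are equal if $\theta\in\ints$, and the second one vanishes otherwise.

The digit of $x$ at position $i-1$ equals $a$ iff $(x+U)/r^i$ lies in the arc $[a/r,(a+1)/r)$ of $\reals/\ints$. Convolve the indicator of the $\delta$-neighborhood of this arc with the Fej\'er kernel of degree $H-1$, and add the constant $\delta$. The kernel has mass at most $1/(2H\delta)\leq\delta$ outside $[-\delta,\delta]$. Hence the resulting trigonometric polynomial $f_a$ lies between the indicator of the arc and $2$. Its mean is $1/r+3\delta$, and the absolute values of its coefficients add up to at most $4H$. By~(\ref{eq-fourier}), the probability that $x$ has prescribed digits $a_i$ at the positions $i-1$, $i\in I$, is at most
\[
\Ex\prod_{i\in I}f_{a_i}\Bigl(\frac{x'+U}{r^i}\Bigr)+(4H)^te^{-ck}
\;\leq\; r^{-|I|}+3\delta t2^t+(4H)^te^{-ck}.
\]
The last inequality is obtained by replacing the factors by indicators one at a time, each $(x'+U)/r^i$ being uniform modulo $1$. Since $(4H)^t=\exp(O(k^{3/8}))$, these digits are within statistical distance $2^{-t^2/2}$ of uniform ones for large $k$.

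We now pass to bits. Replace each of the $n$ lowest digits $a$ by the first $q=\lceil\log_2 10rn\rceil$ bits of $(a+V)/r$, where $V$ is a fresh uniform real number in $[0,1)$. Multiplying the truncated number by $r$ and rounding down recovers $a$, unless $V<r2^{-q}$. All $n$ digits are thus decoded correctly with probability at least $9/10$. The $nq$ bits obtained from $x'$ are uniform. Those obtained from $x$ satisfy the hypothesis of Theorem~\ref{thm-braverman} with $\varepsilon=2^{1-t^2/2}$, and $\varepsilon(nq)^t=o(1)$.

Suppose that $A$ is recognized in depth $d$ and size $Z$. Consider the circuit that decodes the $n$ digits and tests whether they are the lowest digits of an element of $A$. By (b), there are $k^{O(1)}$ possibilities to try for the remaining digits, so this circuit has depth $d+O(1)$ and size $k^{O(1)}Z$. It accepts the bits obtained from $x$ with probability at least $9/10$ by (a), and uniform bits with probability at most $1/10+o(1)$ by (b). Theorem~\ref{thm-braverman} gives $Z\geq 2^{k^{\Omega(1)}}$.
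\end{proof}

\subsection{Random masks}

Condition (c) involves only $k$ integers. It can be derived from a similar condition on a much longer list, while using each member of that list only a few times. The argument is a variant of the usual estimate for the distance of a random low-density code~\cite{Gal62}.

\begin{lem}\label{lem-mask}
Let $0\in\Theta\subseteq\reals/\ints$ with $|\Theta|\leq\exp(k^{2/3})$. Let $c_1,\ldots,c_k$ and $g_1,\ldots,g_M$ be integers, with $M\leq k^{O(1)}$. Assume that for all distinct $\theta,\theta'\in\Theta$, there is an index $\gamma$ with $\|(\theta-\theta')g_\gamma\|>\eta$. Then, for large $k$, there is a matrix $E\in\{0,1\}^{M\times k}$, with at most $2(\log k)^2$ ones in each row, such that the numbers
\[
w_h=c_h+\sum_\gamma E_{\gamma h}g_\gamma
\]
satisfy $\max_h\|\theta w_h\|\geq\eta/8$ for every non-zero $\theta\in\Theta$.
\end{lem}

\begin{proof}
Let the entries of $E$ be independent and equal to $1$ with probability $p=(\log k)^2/k$. By Chernoff's bound, the condition on the rows holds with probability $1-o(1)$.

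Call $\{\gamma\mid\|\theta g_\gamma\|>\eta/4\}$ the {\em support\/} of $\theta$. It is non-empty for all non-zero $\theta\in\Theta$. Cut $\reals/\ints$ into $\lceil1/\eta\rceil$ equal arcs. By hypothesis, an element $\theta\in\Theta$ is determined by its support and by the arcs containing $\theta g_\gamma$ for $\gamma$ in the support. Hence at most $(M\lceil1/\eta\rceil)^q$ elements have a support of size $q$.

Fix such an element, with $q\geq1$, and a column $h$. Choose $q'=\min(q,\lfloor1/(2p)\rfloor)$ indices in the support, and condition on the other entries of the column. Let $z$ be the value taken by $\theta w_h$ when the $q'$ chosen entries are all zero. If $\|z\|\geq\eta/8$, then $\|\theta w_h\|\geq\eta/8$ with probability at least $(1-p)^{q'}\geq1/2$. Otherwise, this inequality holds whenever exactly one chosen entry equals $1$, which has probability at least $q'p/2$. The probability that all $k$ columns fail is therefore at most $\exp(-q'(\log k)^2/2)$. Summing over $\theta$ gives at most
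\[
\sum_{q\geq1}(M\lceil1/\eta\rceil)^q\,e^{-q(\log k)^2/2}+|\Theta|\,e^{-k/5}=o(1).\qedhere
\]
\end{proof}

\section{Sparse numbers in independent bases}\label{sec-sparse}

Let $r$ and $s$ be independent bases. The aim of this section is to find an exponent $j$ such that no small multiple of $s^{-j}$ is close to a number that is sparse in base $r$. The base-$s$ digits just below position $j$ will later hold a key. Estimates that hold for every exponent, such as Stewart's~\cite{Ste80}, guarantee only about $\log j/\log\log j$ non-zero digits. We need a power of $j$, but we are free to choose $j$, and an elementary argument then suffices.

\subsection{Merging terms}

A {\em $(K,G)$-sum\/} is a sum of at most $K$ terms $Br^u$, with $B,u\in\ints$ and $|B|\leq r^G$.

\begin{lem}\label{lem-merge}
There are integers $C_1,C_2\geq2$, depending only on $r$ and $s$, with the following property. Let $G\geq K\geq1$, with $G$ an integer. If $\xi$ and $s^{C_1G}\xi$ are $(K,G)$-sums, then $\xi$ is a $(2K/3,C_2G)$-sum.
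\end{lem}

\begin{proof}
Let $v_p$ denote the $p$-adic valuation. By independence, there are primes $p,q$ such that the homomorphism $\nu=v_q(r)v_p-v_p(r)v_q$, which vanishes at $r$, does not vanish at $s$. We have $|\nu(B)|=O(G)$ for integers $0<|B|\leq r^G$. Hence, if $C_1$ is large enough and $e=C_1G$, no equality $s^eBr^u=B'r^{u'}$ holds with $0<|B|,|B'|\leq r^G$.

Write $\xi=\sum_iB_ir^{u_i}$ and $s^e\xi=\sum_iB_i'r^{u_i'}$ with non-zero coefficients. The relation
\[
\sum_i(s^eB_i)r^{u_i}-\sum_iB_i'r^{u_i'}=0
\]
has at most $2K$ terms, and the absolute values of its coefficients add up to less than $r^{C_3G}$, for an integer constant $C_3$. Sort the terms by exponent, and cut the list wherever two consecutive exponents differ by at least $C_3G$. If $u$ is the last exponent before a cut, the sum of the terms before the cut is smaller than $r^{u+C_3G}$ in absolute value, and belongs to $r^{u+C_3G}\ints$. It is therefore zero, and so every part of the list has sum zero.

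A part whose terms all come from the same sum contributes nothing to $\xi$. Every other part has at least three terms, by the choice of $C_1$. Divide these parts into groups of three to five consecutive terms. There are at most $2K/3$ groups. In each of them, the terms $B_ir^{u_i}$ coming from $\xi$ add up to a single term $Br^u$ with $|B|\leq5r^{G+4C_3G}$.
\end{proof}

\subsection{Hidden positions}

\begin{lem}\label{lem-hidden}
For every sufficiently large constant $C$, depending on $r$ and $s$, the following holds. For all integers $K\geq2$ and $J\geq K^C$, there is an integer $j\in[J,J+K^C]$ such that
\[
|as^{-j}-\theta|>r^{-CKj}
\]
for all integers $a$ with $0<|a|\leq s^K$ and all $\theta$ that are $K$-sparse in base $r$.
\end{lem}

\begin{proof}
Assume first that some prime $p$ divides $s$ but not $r$. We take $j=J$, so that $p^j>s^K$. For every integer $u\geq0$, the number $ar^us^{-j}$ is not an integer, and thus $\|ar^us^{-j}\|\geq s^{-j}$. Let $G=O(j)$ be the least integer with $r^G\geq2Ks^j$. One of the intervals $(-(i+1)G,-iG]$, $0\leq i\leq K$, contains none of the exponents of $\theta$. For this $i$, we have $\|\theta r^{iG}\|\leq Kr^{-G}\leq s^{-j}/2$. Hence $|as^{-j}-\theta|\geq r^{-KG}s^{-j}/2$, as required.

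In the remaining case, $s$ divides a power $r^c$, and we take $C\geq c$. Suppose that the conclusion fails for each $j\in[J,J+K^C]$, with numbers $a_j$ and $\theta_j$. The integer $a_js^{-j}r^{cj}$ then differs by at most $K+1$ from the sum of the integer terms of $\theta_jr^{cj}$. It follows that $a_js^{-j}$ is itself $3K$-sparse.

Let $D=O(\log K)$ be the least integer with $3K(2/3)^D<1$, and put
\[
G_h=3Ks2^DC_2^h,\qquad e_I=\sum_{h\in I}C_1G_h\quad\text{for } I\subseteq[0,D).
\]
If $C$ is large enough, all the $e_I$ are at most $K^C$. Let $j_0=J+e_{[0,D)}$. The integers $j_0-e_I$ lie in $[J,J+K^C]$, and we define
\[
a=\prod_{I\subseteq[0,D)}a_{j_0-e_I},\qquad \xi=as^{-j_0}\neq0.
\]
We have $|a|\leq s^{K2^D}\leq r^{G_0}$. For $j=j_0-e_I$, the number $s^{e_I}\xi=(a/a_j)\,a_js^{-j}$ is therefore a $(3K,G_0)$-sum. By Lemma~\ref{lem-merge} and induction on $h$, the number $s^{e_I}\xi$ is a $(3K(2/3)^h,G_h)$-sum for all $I\subseteq[h,D)$. For $h=D$, this says that $\xi$ is an empty sum, a contradiction.
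\end{proof}

\section{Certificates for base conversion}\label{sec-cert}

We now show that a change of base becomes easy once a small number of linear forms in the digits are known, and that the values claimed for these forms are easy to check. We treat Kronecker products first, then Hankel matrices, and finally base conversion itself.

\begin{defi}
A {\em $(\rho,\lambda)$-program\/} for a linear map over a field, with $\lambda\geq1$, is a list of at most $\rho$ linear forms in the inputs, called {\em auxiliary forms\/}, with two properties. Each auxiliary form is a linear combination of at most $\lambda$ inputs and earlier auxiliary forms, and each output is a linear combination of at most $\lambda$ inputs and auxiliary forms.
\end{defi}

A matrix with at most $\lambda$ non-zero entries per row has a $(0,\lambda)$-program. From a $(\rho,\lambda)$-program and a $(\rho',\lambda')$-program, one obtains a $(\rho+\rho',\lambda\lambda')$-program for the composition of the two maps, and a $(\rho+\rho',\max(\lambda,\lambda'))$-program for their direct sum. A program for a matrix also gives one for each of its submatrices.

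This notion comes from Valiant's work on rigidity~\cite{Val77}. Kronecker products and Hankel matrices are known not to be rigid~\cite{AW17,DL20,Alm21,Kiv21}, but we must also control how the auxiliary forms are computed, so we give complete proofs.

\subsection{Kronecker products and Hankel matrices}

The next proof follows the scheme of Kivva~\cite{Kiv21}, in which each matrix is factored into simple ones and the indices of atypical weight are set aside. We use a factorization of logarithmic length.

\begin{lem}\label{lem-kron}
Let $V_1,\ldots,V_q$ be invertible matrices of orders at most $P$, where $P\geq2$, and let $D$ be the product of their orders. Let $m=2\lceil\log_2P\rceil$ and $\Delta>0$. Then $V_1\otimes\cdots\otimes V_q$ has a $(\rho,\lambda)$-program with
\[
\rho=2m(q+1)De^{-2\Delta^2/q},\qquad\lambda=(qP)^{m(2\Delta+2)}.
\]
\end{lem}

\begin{proof}
Call a matrix $\mathrm{Id}+N$ a {\em shear\/} if the non-zero entries of $N$ lie in $I\times J$ for some disjoint sets $I,J$. Direct sums and transposes of shears are shears. The identity
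\[
\begin{pmatrix}X&0\\Y&Z\end{pmatrix}=\begin{pmatrix}X&0\\0&Z\end{pmatrix}\begin{pmatrix}\mathrm{Id}&0\\Z^{-1}Y&\mathrm{Id}\end{pmatrix}
\]
shows by induction that a unitriangular matrix of order at most $2^h$ is a product of $h$ shears. By Gaussian elimination, each $V_l$ is thus the product of a monomial matrix and of $m$ shears. A Kronecker product of monomial matrices is monomial. It therefore suffices to prove the bounds, with $m$ replaced by $1$, when each $V_l=\mathrm{Id}+N_l$ is a shear, with sets $I_l,J_l$.

The inputs $u_a$ are indexed by tuples $a=(a_1,\ldots,a_q)$. For $0\leq h\leq q$, let $f(a,h)$ be the coordinate $a$ of $(V_1\otimes\cdots\otimes V_h\otimes\mathrm{Id}\otimes\cdots\otimes\mathrm{Id})u$. Writing $a[l\leftarrow c]$ for the tuple in which $a_l$ is replaced by $c$, we have
\begin{equation}\label{eq-expand}
f(a,h)=u_a+\sum_{l\leq h,\ a_l\in I_l}\ \sum_{c\in J_l}N_l(a_l,c)\,f(a[l\leftarrow c],l-1).
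\end{equation}
Let the {\em weight\/} of $a$ be the number of $l$ with $a_l\in I_l$. The right-hand side has at most $qP$ terms, and each tuple $a[l\leftarrow c]$ in it has weight one less than $a$.

Call $a$ {\em typical\/} if its weight is within $\Delta$ of the average weight. By Hoeffding's inequality, at most $2De^{-2\Delta^2/q}$ tuples are atypical. We take as auxiliary forms the $f(a,h)$ with $a$ atypical, listed by increasing weight. To express an arbitrary $f(a,h)$, apply~(\ref{eq-expand}) once, and keep applying it to the terms $f(a',h')$ with $a'$ typical. There are at most $2\Delta+1$ typical weights, so this stops after at most $2\Delta+2$ rounds. It leaves at most $(qP)^{2\Delta+2}$ terms, each an input or an auxiliary form of smaller weight.
\end{proof}

Recall that a matrix is {\em Hankel\/} if its entry $(i,j)$ depends only on $i+j$.

\begin{lem}\label{lem-hankel}
Let $D$ be the product of the first $q$ primes, with $q$ large, and let $Q\equiv1\pmod D$ be a prime. Every Hankel matrix over $\F_Q$ of order at most $D/2$ has a $(\rho,\lambda)$-program with
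\[
\rho=D\exp(-(\log D)^{3/4}),\qquad\lambda=\exp((\log D)^{0.91}).
\]
\end{lem}

\begin{proof}
Let $\zeta\in\F_Q$ have order $D$, and let $\Phi=(\zeta^{ij})_{i,j\in\ints/D}$. By Fourier inversion, the Hankel matrix is a submatrix of $\Phi Y\Phi$ for a diagonal matrix $Y$. By the Chinese remainder theorem, $\Phi$ is, up to a renaming of the indices, a Kronecker product of $q$ invertible Fourier matrices of prime orders. These orders are $O(\log D)$, and $q=(\log D)^{1-o(1)}$. We conclude by Lemma~\ref{lem-kron} with $\Delta=q^{0.9}$.
\end{proof}

\subsection{Changing the base}

We reduce base conversion to two rounds of Hankel products. As in the modular composition algorithm of Kedlaya and Umans~\cite{KU11}, we pass to a polynomial of small degree in several variables. We evaluate it by restriction to curves through a grid over a subfield, a method of Bhargava, Ghosh, Kumar and Mohapatra~\cite{BGKM22}, who also applied it to the rigidity of Vandermonde matrices.

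\begin{thm}\label{thm-cert}
Let $s,t$ be bases, let $n$ be large enough in terms of $s$ and $t$, and put $H=\exp((\log n)^3)$. For every integer $\omega\in[1,2^n]$, there exist $m\leq n/(\log n)^3$ and a subgroup $\Lambda$ of $\ints^n\times\ints^m$ such that:
\begin{enumerate}[\rm(i)]
\item for every $u\in\ints^n$, there is $\tau\in\{0,1\}^m$ with $(u,\tau)\in\Lambda$;
\item a circuit of absolute depth and size at most $2^{\exp((\log n)^{0.95})}$, given $u\in[0,H]^n$ and $\tau\in[0,H]^m$, decides whether $(u,\tau)\in\Lambda$, and if so outputs the base-$s$ digits of $\omega\sum_{i<n}u_it^i$.
\end{enumerate}
\end{thm}

When $(u,\tau)\in\Lambda$, we call $\tau$ a {\em certificate\/} for $u$.

\begin{proof}
Put $c=\lceil\sqrt{\log n}\,\rceil$, $d=\lceil\exp\sqrt{\log n}\,\rceil$ and $B=\lceil d(\log n)^2\rceil$, so that $n\leq d^c\leq n\exp(O(\sqrt{\log n}))$. Write each $i<n$ as $\sum_{h=1}^ci_hd^{h-1}$ with $0\leq i_h<d$, and define
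\[
F(Y_1,\ldots,Y_c)=\sum_{i<n}u_iY_1^{i_1}\cdots Y_c^{i_c}.
\]
Let $P_0,\ldots,P_c$ be the polynomials with integer coefficients in $[0,s)$ such that $P_0(s)=\omega$ and $P_h(s)=t^{d^{h-1}}$ for $h\geq1$. The polynomial
\[
X(Z)=P_0(Z)\,F(P_1(Z),\ldots,P_c(Z))=\sum_jX_jZ^j
\]
satisfies $X(s)=\omega\sum_iu_it^i$, and its degree is less than $n'=\lceil n(2+\log_st)\rceil$. Its coefficients are integer linear forms in $u$. Since $P_h(1)\leq n^2$, every $u\in[0,H]^n$ gives
\[
0\leq X_j\leq X(1)\leq nH\,n^{2cd+2}<2^B.
\]
By the prime number theorem, the product of the primes in $(B,2B]$ exceeds $2^B$. The $X_j$ are thus determined by their residues modulo these primes. Fix such a prime $p$. We compute the residues modulo $p$ in three linear steps, using the identity
\begin{equation}\label{eq-chirp}
ij=\tbinom{i+j}2-\tbinom i2-\tbinom j2
\end{equation}
in the manner of Bluestein~\cite{Blu70}.

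{\em Step 1: the values of $F$ on $(\F_p^*)^c$.} Let $g$ generate $\F_p^*$. The coefficient of $u_i$ in $F(g^{j_1},\ldots,g^{j_c})$ is $g^{\sum_hi_hj_h}$. By~(\ref{eq-chirp}), after scaling rows and columns, it depends only on the tuple $(i_h+j_h)_h$. Read $(i_h)_h$ and $(j_h)_h$ as integers in base $2p$. Their addition produces no carry, so the scaled matrix is a submatrix of a Hankel matrix of order $(2p)^c$.

{\em Step 2: the values of $X$ on a larger field.} Let $e$ be the least integer with $p^e>n'$. Then $e\leq c$ and $p^e\leq pn'$. Write $\F_{p^e}=\F_p(\beta)$, and let $\alpha\in\F_{p^e}^*$. Choose monic polynomials $R_1,\ldots,R_c\in\F_p[T]$ of degree $e$ with $R_h(\beta)=P_h(\alpha)$. The polynomial $F(R_1(T),\ldots,R_c(T))$ has degree less than $cde$. There are at least $p-ce\geq cde$ points of $\F_p$ at which no $R_h$ vanishes, and its values at these points were obtained in Step~1. By Lagrange interpolation, $X(\alpha)$ is an $\F_{p^e}$-linear combination of $cde$ of those values, with coefficients that do not depend on $u$.

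{\em Step 3: the coefficients of $X$.} If $\zeta$ generates $\F_{p^e}^*$, then $X_j=-\sum_{i<p^e-1}X(\zeta^i)\zeta^{-ij}$ in $\F_{p^e}$ for all $j<n'$. By~(\ref{eq-chirp}), this is a Hankel product over $\F_{p^e}$, up to scaling. In coordinates over $\F_p$, it becomes an $e\times e$ array of Hankel products.

Altogether, the map $u\mapsto(X_j)_j$ factors modulo $p$ as $S_3T_2S_2T_1S_1$. Here each $S_i$ has at most $d^2$ non-zero entries per row, and each $T_i$ is a direct sum of at most $c^2$ Hankel matrices of order at most
\[
n''=(4B)^c+2Bn'=n\exp\bigl(O(\sqrt{\log n}\,\log\log n)\bigr).
\]
Lift the entries of these five matrices to $[0,p)$, which preserves their shapes, and let $M_p$ be the product of the lifts over $\ints$. For $u\in[0,H]^n$, the coordinates of $M_pu$ are congruent to the $X_j$ modulo $p$, and lie between $0$ and $n^{O(1)}H<H^2$.

Let $D$ be the least product of the first primes with $D\geq2n''$, so that $D=O(n''\log n)$. By Linnik's theorem~\cite[Chapter~18]{IK04}, the least prime congruent to $1$ modulo a given integer is bounded by a fixed power of that integer. Using the modulus $D\lceil H^2\rceil$, we obtain a prime $Q\equiv1\pmod D$ with $H^2<Q\leq H^{O(1)}$. By Lemma~\ref{lem-hankel}, each $M_p$ has a program over $\F_Q$ with
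\[
\lambda\leq d^6\exp(2(\log D)^{0.91})\leq\exp((\log n)^{0.92}).
\]
The total number of auxiliary forms, for all the primes $p$, is at most
\[
2Bc^2D\exp(-(\log D)^{3/4})\leq n/(\log n)^7.
\]

To each auxiliary form $z$ we assign $\lceil\log_2Q\rceil=O((\log n)^3)$ coordinates $\tau_{z,i}$, so that $m\leq n/(\log n)^3$. We define $\Lambda$ by the congruences
\[
z(u)\equiv\sum_{i\geq 0}2^i\tau_{z,i}\pmod Q .
\]
Property (i) is clear. For (ii), the circuit regards the right-hand sides as claimed values of the auxiliary forms, and tests each equation that expresses such a form in terms of inputs and earlier forms. By induction along each program, all these tests succeed iff $(u,\tau)\in\Lambda$. In that case, the programs give each $M_pu$ modulo $Q$, hence $M_pu$ itself, hence the $X_j$. Each test and each $X_j$ is a function of at most $B\lambda(\log n)^{O(1)}\leq\exp((\log n)^{0.93})$ input bits, and is computed by disjunctive normal forms. Lemma~\ref{lem-carry} then yields the digits of $X(s)$.
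\end{proof}

\section{Numbers that carry their own certificates}\label{sec-construction}

It remains to prove Proposition~\ref{prop-finite}. We fix $r,s_1,\ldots,s_b$ as in its statement, put $\sigma=\max_\beta s_\beta$, and assume throughout that $k$ is large. Implied constants may depend on the bases.

Our numbers will be combinations, with small coefficients, of weights that are organized in levels of increasing magnitude. The certificates for each level are stored in lower ones. Section~\ref{sec-layout} describes this layout. Section~\ref{sec-hard} defines the set $A_k$ and proves the lower bound in base $r$, and Section~\ref{sec-easy} builds the circuits in the other bases.

\subsection{Levels, slots and cells}\label{sec-layout}

For $l\geq0$, let $a_l=100^l\lceil\exp\sqrt{\log k}\,\rceil$. For $l\geq1$, let $t_l$ be the base $s_\beta$ with $\beta\equiv l\pmod b$, let $j_l$ be the least integer with $t_l^{j_l}\geq2^{a_l}$, and let $n_l=\lfloor j_l/2\rfloor$. Define
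\[
\Pi_0=1,\qquad\Pi_l=\Pi_{l-1}\,t_l^{j_l+n_l}.
\]
Summing a geometric series gives $\Pi_l\leq2^{1.6a_l}$. Let $\omega_l$ be the least multiple of $\Pi_{l-1}$ that is at least $t_l^{j_l}$.

Put $K=k^2$, and let $C$ be a constant for which Lemma~\ref{lem-hidden} holds for $r$ and each $s_\beta$. Choose indices $l_1<\cdots<l_{b+1}$, each as small as possible, such that
\[
l_\beta\equiv\beta\pmod b,\qquad a_{l_1}\geq K^{C+1},\qquad a_{l_{\beta+1}}\geq K^2a_{l_\beta}.
\]
We set $L=l_{b+1}$. Then $L=O(\log k)$ and $a_{L+1}=k^{O(1)}$.

Each {\em level\/} $l\in[0,L]$ consists of {\em slots\/}, which come in two families and have positive integer weights:
\begin{itemize}
\item if $l\geq1$, the {\em window slots\/} $(l,i)$ for $0\leq i<3j_l/4$, of weights $\omega_lt_l^i$;
\item the {\em filling slots\/}, one for each $i\geq0$ with $\Pi_l2^i\leq2^{a_{l+1}}$, of weights $\Pi_l2^i$.
\end{itemize}
We order the slots by level, then with the window slots first, and then by weight. Let $M=k^{O(1)}$ be their number, and let $v_\gamma$ be the weight of the slot $\gamma$. The {\em value\/} of a vector $u\in\ints^M$ is $\Val(u)=\sum_\gamma u_\gamma v_\gamma$. The definitions and the bound on $\Pi_l$ give the following properties.
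\begin{enumerate}[(W1)]
\item The weight of $(l,i)$ exceeds $t_l^{j_l+i}$ by a non-negative amount that is less than $\Pi_{l-1}t_l^i$, and hence less than $t_l^{j_l}$.
\item The weights of level $l$ are at most $2^{a_{l+1}}$, and at least $2^{a_l}$ if $l\geq1$.
\item The filling slots of level $l\geq 1$, and all the slots of higher levels, have weights divisible by $t_l^{j_l+n_l}$.
\item The first weight is $1$, the last one exceeds $2^{a_{L+1}-1}$, and each weight is at most $4\sigma$ times the preceding one.
\end{enumerate}
For (W4), note that the last window slot of level $l$ has weight at least $2^{1.75a_l}/\sigma\geq\Pi_l$.

Let $T=k^2(M+1)$ and $\mu=\lceil\log_28MT\rceil=O(\log k)$. We single out certain window slots, called {\em cells\/}, which are spaced $\mu$ apart.

\medskip\noindent{\bf Key cells.}
Let $\beta\in[1,b]$ and $l=l_\beta$. Apply Lemma~\ref{lem-hidden} to $s_\beta$ and $K$, with $J=j_l+\lceil3n_l/4\rceil$, and write the resulting exponent as $j_l+p_\beta$. Since $K^C=o(n_l)$, we have $3n_l/4\leq p_\beta\leq n_l$ and $p_\beta-K>n_l/2$. The slots $(l,i)$ with $p_\beta-K\leq i<p_\beta$ form the $\beta$-th {\em reserved area\/}. A slot is {\em free\/} if it lies in no reserved area. For $y\in\ints^k$, the vector $\Key(y)\in\ints^M$ has entry $y_h$ in the cell $(l_\beta,p_\beta-K+h\mu)$, for all $\beta\in[1,b]$ and $h\in[1,k]$, and is zero elsewhere. These cells are reserved, since $(k+1)\mu\leq K$.

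\medskip\noindent{\bf Storage cells.}
Let $b<l\leq L$. Each of the two families of level $l$ has weights of the form $\omega t^i$. We apply Theorem~\ref{thm-cert} to each family and each target base $s_\beta$, with $n=a_{l+1}$, padding the coefficient vectors with zeros. A {\em certificate for level $l$\/} is the concatenation $\tau_l$ of $2b$ such certificates. Its length $m_l$ is at most $2b\,a_{l+1}/(\log a_{l+1})^3$. Since $\mu=O((\log a_0)^2)$, we have, uniformly in $l$,
\begin{equation}\label{eq-room}
\mu\,m_l=o(a_l).
\end{equation}
To each coordinate of $\tau_l$ we assign one cell in each of the levels $l-b,\ldots,l-1$. The cells used in a level $l'$ are $(l',\mu),(l',2\mu),\ldots$, and by~(\ref{eq-room}) their indices stay below $n_{l'}/4$. For $\tau=(\tau_l)_{b<l\leq L}$, the vector $\Store(\tau)\in\ints^M$ holds each coordinate of $\tau$ in its $b$ cells, and is zero elsewhere.

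\begin{defi}
A pair $(u,\tau)$ of integer vectors is {\em certified\/} if, for all $b<l\leq L$, the vector $\tau_l$ is a certificate for the restriction of $u+\Store(\tau)$ to level $l$.
\end{defi}

The certified pairs form a group. The restriction of $\Store(\tau)$ to level $l$ involves only the $\tau_{l'}$ with $l'>l$. Choosing $\tau_L,\tau_{L-1},\ldots$ in this order, we thus obtain for every $u$ a vector $\tau(u)$ of zeros and ones such that $(u,\tau(u))$ is certified. We take $\tau_l=0$ at the levels above the support of $u$, and put
\[
\widehat u=\Val\bigl(u+\Store(\tau(u))\bigr).
\]
For a free slot $\gamma$, let $g_\gamma=\widehat u$, where $u$ is the unit vector at $\gamma$. For $h\in[1,k]$, let $c_h=\widehat u$, where $u$ is the image under $\Key$ of the $h$-th unit vector.

\subsection{Hardness in base $r$}\label{sec-hard}

The numbers $g_\gamma$ occur at all scales, except for those of the reserved areas. We show that, thanks to the position of these areas, they suffice to detect sparse numbers. Let $\eta=1/(100\sigma)$.

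\begin{lem}\label{lem-separate}
Let $\theta\in[-1/2,1/2]$ be $K$-sparse in base $r$. If $\|\theta g_\gamma\|\leq\eta$ for every free slot $\gamma$, then $|\theta|<2^{-a_{L+1}}$.
\end{lem}

\begin{proof}
The difference $g_\gamma-v_\gamma$ is a sum of weights of distinct storage cells, whose levels are lower than that of $\gamma$. By (W1) and (W2), the storage cells of levels at most $l$ have total weight at most
\begin{equation}\label{eq-storage}
2M\,t_l^{j_l+n_l/4}\leq t_l^{j_l+n_l/3}.
\end{equation}
Hence $v_\gamma\leq g_\gamma\leq2v_\gamma$. If $\gamma'$ immediately follows $\gamma$ and both slots are free, then $g_{\gamma'}\leq8\sigma g_\gamma$ by (W4). Since $16\sigma\eta<1/2$, every real $\xi$ then satisfies
\begin{equation}\label{eq-propagate}
|\xi|\,g_\gamma\leq2\eta\quad\Longrightarrow\quad|\xi|\,g_{\gamma'}=\|\xi g_{\gamma'}\|.
\end{equation}

We prove, following the order of the slots, that $|\theta|g_\gamma\leq\eta$ for every free $\gamma$. This holds at the first slot, where $g_\gamma=1$. By~(\ref{eq-propagate}), it passes from a free slot to an adjacent one. It remains to cross the reserved areas.

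Assume that the inequality holds just before the $\beta$-th area, and write $l=l_\beta$, $s=s_\beta$ and $j=j_l+p_\beta$. By (W1), we have $|\theta|s^{j-K-1}\leq\eta$. For every free slot $\gamma$ after this area, (W1), (W3) and~(\ref{eq-storage}) show that $g_\gamma$ is congruent modulo $s^j$ to an integer between $0$ and $2s^{j_l+n_l/3}$. Since $p_\beta\geq3n_l/4$, this gives
\[
\|g_\gamma s^{-j}\|\leq s^{-2K}.
\]
In the same way, the number $g$ attached to the first of these slots, $(l,p_\beta)$, satisfies $1\leq gs^{-j}\leq1+s^{-2K}$.

Let $a$ be the integer nearest to $\theta g$, and let $\xi=\theta-as^{-j}$. We have $|a|\leq2\eta s^{K+1}+\eta\leq s^K$. Therefore $|\xi|g\leq\eta+s^{-K}\leq2\eta$, and $\|\xi g_\gamma\|\leq2\eta$ for all later free slots $\gamma$. By~(\ref{eq-propagate}), the bound $|\xi|g_\gamma\leq2\eta$ persists at least up to the first slot of level $l_{\beta+1}$. Since $j\leq2a_l$, it follows that
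\[
|\theta-as^{-j}|\leq2^{-K^2a_l}\leq r^{-CKj}.
\]
The choice of $j$ from Lemma~\ref{lem-hidden} forces $a=0$. Hence $|\theta|g=\|\theta g\|\leq\eta$, and the area has been crossed.

At the last slot, we obtain $|\theta|\leq2\eta\,2^{-a_{L+1}}$.
\end{proof}

Let $n=\lfloor a_{L+1}/\log_2r\rfloor$ and $\Theta=\Theta_r(n,\sqrt k)$, so that $|\Theta|\leq\exp(k^{2/3})$. The difference of two distinct elements of $\Theta$ has a representative in $[-1/2,1/2]$ that is $4\sqrt k$-sparse. Being a non-zero multiple of $r^{-n}$, this representative is at least $2^{-a_{L+1}}$ in absolute value. By Lemma~\ref{lem-separate}, the numbers $g_\gamma$ thus satisfy the hypothesis of Lemma~\ref{lem-mask}. Let $E$ and $w_1,\ldots,w_k$ be given by that lemma, and complete $E$ with zero rows at the reserved slots.

We can now define our set. Put
\[
u(y,\tau)=\Key(y)+Ey+\Store(\tau).
\]
The set $A_k$ consists of the numbers $\Val(u(y,\tau))$ such that $y\in[0,k]^k$, the entries of $\tau$ lie in $[0,T]$, and the pair $(\Key(y)+Ey,\tau)$ is certified. For such $y$ and $\tau$, the entries of $u(y,\tau)$ lie in $[0,2T]$.

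\begin{lem}\label{lem-hard}
We have $A_k\subseteq[0,2^{k^{O(1)}}]$, and for every fixed $d$, recognizing $A_k$ in base $r$ in depth $d$ requires size $2^{k^{\Omega(1)}}$.
\end{lem}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem-lower}. Condition (c) holds by the choice of $E$. For $y\in[0,k]^k$, we have
\[
\sum_hy_hw_h=\sum_hy_hc_h+\sum_\gamma(Ey)_\gamma\,g_\gamma.
\]
The same combination of the certified pairs that define the $c_h$ and the $g_\gamma$ is a certified pair $(\Key(y)+Ey,\tau)$, in which the entries of $\tau$ lie between $0$ and $k^2+Mk^2=T$. This proves (a). Finally, $\max A_k\leq2MT\,2^{a_{L+1}}\leq k^{O(1)}r^n$, and~(\ref{eq-room}) gives
\[
\log_2|A_k|\leq\mu\Bigl(k+\sum_lm_l\Bigr)=o(a_{L+1}),
\]
which proves (b).
\end{proof}

\subsection{Recognition in the prescribed bases}\label{sec-easy}

\begin{lem}\label{lem-easy}
In each base $s=s_\beta$, the set $A_k$ is recognized in absolute depth and size $2^{k^{o(1)}}$.
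\end{lem}

\begin{proof}
We first show how to recover $y$ and $\tau$ from the base-$s$ digits of an element $x=\Val(u)$ of $A_k$, where $u=u(y,\tau)$. Let $l\geq 1$ be a level with $t_l=s$, and let $p\leq n_l$. By (W1)--(W3),
\begin{equation}\label{eq-read}
x\equiv\delta+s^{j_l}\sum_{i<p}u_{(l,i)}s^i\pmod{s^{j_l+p}},\qquad\text{where }0\leq\delta\leq2MTs^{j_l}.
\end{equation}

Take first $l=l_\beta$ and $p=p_\beta$. The term $\delta$ and the slots below the reserved area contribute together at most $4MTs^{j_l+p-K}<s^{j_l+p-K+\mu}$. In the reserved area, $u$ coincides with $\Key(y)$, and $y_h<s^\mu$. Hence $y_h$ is written in the $\mu$ digits of $x$ that start at position $j_l+p-K+h\mu$.

Each coordinate of $Ey$ depends on at most $2(\log k)^2$ coordinates of $y$, and is computed by disjunctive normal forms of size $2^{k^{o(1)}}$.

Next, for all the levels $l$ with $t_l=s$ in parallel, take $p=\lfloor n_l/2\rfloor$. No slot $(l,i)$ with $i<p$ is reserved. Using Lemma~\ref{lem-carry}, compute
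\[
\Bigl(x-s^{j_l}\sum_{i<p}(Ey)_{(l,i)}s^i\Bigr)\bmod s^{j_l+p}.
\]
By~(\ref{eq-read}), and since $\delta<s^{j_l+\mu}$ and $T<s^\mu$, the entry of $\Store(\tau)$ in the cell $(l,i\mu)$ is written in the $\mu$ digits of this number that start at position $j_l+i\mu$. Every coordinate of $\tau$ is stored in $b$ consecutive levels, one of which has base $s$. All of $\tau$ is thus recovered.

On an arbitrary input $x$, the circuit performs these operations and obtains candidates $y$ and $\tau$. It checks that their entries lie in the required ranges, and forms $u(y,\tau)$. For all the levels $l>b$ in parallel, it runs the $2b$ circuits of Theorem~\ref{thm-cert}, which apply since $2T\leq\exp((\log a_{l+1})^3)$. They decide whether the pair $(\Key(y)+Ey,\tau)$ is certified. If it is, those with target base $s$ give the base-$s$ digits of the contribution of each family to $\Val(u(y,\tau))$. The coefficients at the levels $l\leq b$ comprise $O(a_0\log k)=k^{o(1)}$ bits, so their contribution is computed by disjunctive normal forms. The circuit adds these $O(\log k)$ contributions position by position, applies Lemma~\ref{lem-carry}, and accepts iff all the tests succeed and the result equals $x$.

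Every element of $A_k$ is accepted, because its vectors $y$ and $\tau$ are recovered correctly. Conversely, an accepted number belongs to $A_k$ by definition. The number of successive operations is absolute, and each of them has absolute depth and size $2^{k^{o(1)}}$.
\end{proof}

Lemmas~\ref{lem-hard} and~\ref{lem-easy} establish Proposition~\ref{prop-finite}, and complete the proof of Theorem~\ref{thm-main}.

\section{Conclusions}

We have shown that the bases in which a set of integers is in $\AC$ can form any collection closed under multiplicative dependence. Unlike for finite automata, knowing that a set is easy in two independent bases, or even in all the bases independent of $r$, does not make it easy in base $r$. The separation is unconditional, and holds between polynomial size at one fixed depth and quasi-polynomial size at every constant depth.

Our circuits use non-uniformity in two essential places. The mask $E$ is obtained by a probabilistic argument, and the digits of the offsets $2^N$ in the prescribed bases are wired into the circuits. The corresponding question for logarithmic-time uniform $\AC$ is therefore not answered by these results.

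\end{document}
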